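\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remarks}
\newtheorem*{que}{Questions}

\title{Manifold Spectrum Diagonals in Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L35, 22A22}
\keywords{C$^*$-diagonal, Kirchberg algebra, Cuntz algebra, twisted K-theory}

\begin{document}

\begin{abstract}
A connected smooth manifold is the spectrum of a C$^*$-diagonal in a Kirchberg algebra precisely when it has no boundary and has dimension at least two. The Cuntz algebra $\mathcal{O}_2$ has a C$^*$-diagonal with spectrum the two-torus, and every stable UCT Kirchberg algebra has one with Euclidean spectrum.
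\end{abstract}

\maketitle

\noindent
Kumjian's C$^*$-diagonals (\cite{Ku}) and Renault's more general Cartan subalgebras (\cite{Re08}) provide a C$^*$-algebra with coordinates: the spectrum of the subalgebra carries a dynamical system from which the ambient algebra can be recovered. The two notions differ in whether this system is required to be free.

\begin{dfn}
A maximal abelian sub-C$^*$-algebra $D \subset A$ is a \textit{Cartan subalgebra} if it contains an approximate unit for $A$, is the range of a faithful conditional expectation $\Psi$, and has normalisers which generate $A$. It is a C$^*$-\textit{diagonal} if, in addition, each pure state of $D$ extends to only one state of $A$.
\end{dfn}

By \cite{Ku} and \cite{Re08}, separable diagonal pairs are exactly those of the form $\mathcal{C}_0(X) \subset \mathrm{C}^*_r(G,\Sigma)$, where $G$ is a principal \'etale groupoid with unit space $X$ and $\Sigma$ is a twist over $G$. If the algebra is simple, then $G$ is minimal.

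For classifiable C$^*$-algebras, the existence of C$^*$-diagonals is now settled. Li treated the stably finite case in \cite{Li20}. For Kirchberg algebras, i.e.\ separable, nuclear, simple and purely infinite C$^*$-algebras, there were examples by Brown, Clark, Sierakowski and Sims (\cite{BCSS}) and by Hjelmborg, whose diagonal in $\mathcal{O}_2$ has spectrum the product of a circle and a Cantor space (see \cite{SW}). Sibbel and Winter obtained Cantor spectrum in $\mathcal{O}_2$ (\cite{SW}). Evington and Sibbel then covered all Kirchberg algebras satisfying the Universal Coefficient Theorem (UCT), with finite-dimensional spectra (\cite{ES1}, \cite{ES2}).

This leaves the problem of which spaces occur as spectra; cf.\ \cite{LR}, \cite{Li22}. Menger manifolds occur in stably finite algebras (\cite{Li22}), and connected spaces in certain Kirchberg algebras (\cite{PGM}). Here we consider ordinary manifolds. Boundary actions give Cartan subalgebras with manifold spectrum in Kirchberg algebras (\cite{AD}, \cite{LS}), and some of these actions can be made free by passing to a compact group extension. To our knowledge, however, it was not known which manifolds are spectra of C$^*$-diagonals in Kirchberg algebras, nor whether any manifold occurs for $\mathcal{O}_2$.

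There are two obstacles. Pure infiniteness usually comes from maps which shrink open sets, but a map which shrinks a closed ball into itself has a fixed point. Moreover, for any group of orientation preserving diffeomorphisms, the Bott element of a small ball has infinite order in the K-theory of the crossed product (\cite{Co86}), whereas the K-theory of $\mathcal{O}_2$ vanishes. We will see that the first obstacle is decisive only in dimension one, and that a twist removes the second.\newline

Manifolds and groupoids are second countable, locally compact and Hausdorff. We identify an open bisection $S$ with the homeomorphism $s(S) \to r(S)$ it induces when this causes no confusion. We write $\mathcal{K}$ for the compact operators and $\precsim$ for Cuntz subequivalence.

For a local homeomorphism $\sigma: U \to Y$ defined on an open subset $U \subset Y$, the Deaconu--Renault groupoid
\begin{equation*}
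G_\sigma = \{(x,p-q,y) \mid p,q \ge 0,\ \sigma^p(x) \text{ and } \sigma^q(y) \text{ are defined and equal}\}
\end{equation*}
is \'etale and amenable (\cite{Re00}). It is principal exactly when $\sigma$ has no periodic points. We will also use the following results.
\begin{enumerate}
\item[(a)] For a twist over an amenable \'etale groupoid, the full and reduced C$^*$-algebras agree (\cite{SiWi}), are nuclear (\cite{Ta}) and satisfy the UCT (\cite{BL}).
\item[(b)] Non-unital Kirchberg algebras are stable. UCT Kirchberg algebras are classified by $(\mathrm{K}_0,\mathrm{K}_1)$ in the stable case and by $(\mathrm{K}_0,[1],\mathrm{K}_1)$ in the unital case. If $B$ is simple, separable, unital and nuclear, then $\mathcal{O}_2 \otimes B \cong \mathcal{O}_2$. (These theorems are due to Zhang, Kirchberg and Phillips; see \cite{Ror}.)
\item[(c)] Let $F$ be a separable continuous trace algebra whose spectrum is a closed $3$-manifold with the integral homology of $S^3$. If the Dixmier--Douady class of $F$ generates $\mathrm{H}^3$, then $\mathrm{K}_*(F)=0$. Indeed, the twisted Atiyah--Hirzebruch spectral sequence has only the entries $\mathrm{H}^0$ and $\mathrm{H}^3$, and the differential between them is, up to sign, multiplication by this class (\cite{Ros}, \cite{AS}).
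\end{enumerate}

Here is the plan. In each of our constructions the dynamics shrinks some directions and moves the remaining ones aperiodically. Coupling a shift to a free minimal system is the method by which isotropy is removed in \cite{SW}; see \cite{BCSS} for a related device. A general manifold has no splitting into two such sets of directions, but we only need one on a dense open subset, and this can be arranged with charts which are merely continuous.

To control K-theory we use (c). For $\mathcal{O}_2$, we let the fundamental group $\Gamma$ of an aspherical homology $3$-sphere act freely on $\T^2$, and we turn a generator of $\mathrm{H}^3(\Gamma;\Z)$ into a twist. For other algebras we start from a twisted system on $S^3 \times \T^k$ with vanishing K-theory and break its orbits along a closed set. Prescribing K-theory by the choice of such a set is an idea from \cite{DPS}; cf.\ also \cite{ES1}. The outcome is as follows.

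\begin{thm}\
\begin{enumerate}
\item[(i)] A connected smooth manifold is the spectrum of a C$^*$-diagonal in some Kirchberg algebra if and only if it has empty boundary and dimension at least two.
\item[(ii)] $\mathcal{O}_2$ has a C$^*$-diagonal with spectrum $\T^n$ if and only if $n \ge 2$. It has one with spectrum $\T^2 \times N$ for every closed connected smooth manifold $N$.
\item[(iii)] Every stable UCT Kirchberg algebra has a C$^*$-diagonal with spectrum $\R^n$ for each $n \ge 8$. For $\mathcal{O}_2 \otimes \mathcal{K}$, there is one if and only if $n \ge 2$.
\end{enumerate}
\end{thm}

We begin the proof with a criterion for pure infiniteness. Call an \'etale groupoid with unit space $X$ \textit{compressing} if, for every compact $K \subset X$ and every nonempty open $O \subset X$, there are finitely many open bisections whose sources cover $K$ and whose ranges are pairwise disjoint subsets of $O$. This implies minimality, and it passes to restrictions to open subsets of $X$. Without a twist, the next lemma is well known (cf.\ \cite{LS}, \cite{Ma}).

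\begin{lem}\label{Criterion}
Let $G$ be a principal, amenable and compressing \'etale groupoid whose unit space $X$ is a manifold of dimension $n \ge 1$. For every twist $\Sigma$, the algebra $A = \mathrm{C}^*_r(G,\Sigma)$ is a UCT Kirchberg algebra with C$^*$-diagonal $\mathcal{C}_0(X)$.
\end{lem}

\begin{proof}
By (a), and since $A$ is infinite-dimensional, it suffices to show that $b \precsim a$ for all positive $a,b \in A$ with $a \ne 0$. As $\mathcal{C}_c(X)$ contains an approximate unit, we may assume $b \in \mathcal{C}_c(X)$. Let $L$ be the line bundle over $G$ associated with $\Sigma$.

Choose $x \in X$ and $\varepsilon>0$ with $\Psi(a)(x) > 2\varepsilon$, and $a_0 \in \mathcal{C}_c(G,L)$ with $\|a-a_0\|<\varepsilon$. The compact set $\operatorname{supp}(a_0) \setminus X$ contains no arrow from $x$ to $x$. Hence $x$ has an open neighbourhood $W$ such that this set contains no arrow with source and range in $W$. Take $h \in \mathcal{C}_c(W)$ with $0 \le h \le 1$ and $h(x)=1$. Then $ha_0h = h\Psi(a_0)h$, so $\|hah-h\Psi(a)h\|<2\varepsilon$. Thus
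\begin{equation*}
f := (h\Psi(a)h-2\varepsilon)_+ \in \mathcal{C}_0(X)
\end{equation*}
is nonzero and satisfies $f \precsim a$.

Pick $n+1$ disjoint nonempty open subsets of $\{f>0\}$. By minimality, a small neighbourhood of $x$ is carried into each of them by a bisection over which $L$ is trivial. For a nonzero positive function $f'$ supported in this neighbourhood, we get $f'^{\oplus (n+1)} \precsim f$.

Now let $S_i$ be finitely many open bisections whose sources cover $\operatorname{supp}(b)$ and whose ranges are disjoint subsets of $\{f'>0\}$. Each $S_i$ is an $n$-manifold, so $L|_{S_i}$ has $n+1$ sections without a common zero. Cutting them off, we find $m_{ik} \in \mathcal{C}_c(S_i,L)$, $0 \le k \le n$, such that the function $\sum_{i,k} m_{ik}^*m_{ik}$ is strictly positive on $\operatorname{supp}(b)$. Put $y_k = \sum_i m_{ik}$. Since the ranges are disjoint, $y_k^*y_k = \sum_i m_{ik}^*m_{ik}$. Since $y_k \in f'A$, we have $y_k^*y_k \precsim f'$. Therefore,
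\begin{equation*}
b \precsim \sum_{k=0}^n y_k^*y_k \precsim f'^{\oplus(n+1)} \precsim f \precsim a. \qedhere
\end{equation*}
\end{proof}

The obstruction in dimension one is a version of Sacksteder's theorem on pseudogroups without holonomy (\cite{Sa}). We include a proof, based on Haar's covering numbers, as we assume neither smoothness nor compact generation.

\begin{lem}\label{DimOne}
Let $G$ be a minimal principal \'etale groupoid whose unit space $X$ is a circle or a line. Then there is a nonzero $G$-invariant Radon measure on $X$.
\end{lem}

\begin{proof}
No open bisection $S$ maps a nondegenerate closed interval $I \subset s(S)$ into the interior of $I$. Otherwise $S$ would fix a point of $I$, and its arrow at that point would be a unit. The units are open and closed in $G$ and $I$ is connected, so $S$ would be the identity on $I$, a contradiction.

Fix $x_0 \in X$ and a decreasing neighbourhood basis $(J_m)$ of open intervals at $x_0$. An \textit{$m$-piece} is a connected open set which is the source of a bisection with range in $J_m$. By minimality, the $m$-pieces cover $X$. We claim:
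\begin{enumerate}
\item[($*$)] If $\mathcal{U}$ is an open cover of a compact set $K \subset X$, then for all large $m$, every $m$-piece meeting $K$ lies in a member of $\mathcal{U}$.
\end{enumerate}
For $y \in K$, choose nondegenerate closed intervals on either side of $y$ which, together with the open gap around $y$ between them, lie in one member of $\mathcal{U}$. Finitely many gaps cover $K$; let $I_1,\ldots,I_l$ be the corresponding closed intervals. By minimality, for large $m$ there are bisections carrying $J_m$ into the interior of each $I_j$. By the first paragraph, no $m$-piece then contains any $I_j$. An $m$-piece which meets a gap is therefore confined to that gap and its two adjacent intervals. This proves ($*$).

For compact $K$, let $c_m(K)$ be the least number of $m$-pieces covering $K$. This is monotone and subadditive in $K$. By ($*$), for disjoint compact sets $K$ and $K'$ we have $c_m(K \cup K') = c_m(K)+c_m(K')$ for large $m$. An open bisection $S$ maps $m$-pieces in $s(S)$ to $m$-pieces. So if $K \subset s(S)$, then ($*$), applied to $K$ and to $S(K)$, gives $c_m(S(K)) = c_m(K)$ for large $m$.

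Fix a nondegenerate closed interval $K_0$. Every compact $K$ is a finite union of compact sets which bisections carry into $K_0$, so the sequence $c_m(K)/c_m(K_0)$ is bounded. Its limit $\lambda(K)$ along a fixed free ultrafilter defines an invariant content with $\lambda(K_0)=1$. By \cite[\S\S 53--54]{Ha}, there is a Radon measure with $\mu(O) = \sup_{K \subset O} \lambda(K)$ for open $O$. It is nonzero and invariant.
\end{proof}

We turn to dimension $n \ge 2$. Write points of $\R^n$ as $(t,z) \in \R \times \R^{n-1}$. Let $\mathcal{E}$ be the group generated by the translations of $\R^n$ and the reflection in the last coordinate. Since $n \ge 2$, every element of $\mathcal{E}$ acts on $t$ by a translation.

\begin{lem}\label{Atlas}
Let $M$ be a smooth $n$-manifold without boundary, $n \ge 2$. There are a countable open cover $(V_i)$ of $M$, homeomorphisms $\psi_i : V_i \to \R^n$ and a dense open set $\Omega \subset M$ such that, near each point of $\Omega \cap V_i \cap V_j$, we have $\psi_i = g \circ \psi_j$ for some $g \in \mathcal{E}$.
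\end{lem}

\begin{proof}
Fix a metric on $M$, a basis $(O_k)_{k \ge 1}$ of nonempty open sets, and a locally finite atlas of diffeomorphisms $\psi_i^0 : V_i \to \R^n$. We construct diffeomorphisms $\psi_i^k : V_i \to \R^n$ and compact sets $\emptyset = Z_0 \subset Z_1 \subset \ldots$ such that the $\psi_i^k$ have the required property on the interior of $Z_k$.

If $O_k \subset Z_{k-1}$, we change nothing at step $k$. Otherwise, pick $y \in O_k \setminus Z_{k-1}$ outside the nowhere dense set $\bigcup_i \partial V_i$. Choose a closed ball $D \subset O_k \setminus Z_{k-1}$ around $y$ which lies in those $V_i$ containing $y$ and misses the others. We take it so small that $D$ and its images under these charts $\psi_i^{k-1}$ have diameter less than $2^{-k}$.

Fix $j$ with $y \in V_j$. For each $i$ with $y \in V_i$, choose $g_i \in \mathcal{E}$ such that $(\psi_i^{k-1})^{-1} \circ g_i \circ \psi_j^{k-1}$ fixes $y$ and preserves orientation there. By the disc theorem of differential topology, this map agrees near $y$ with a diffeomorphism $h_i$ supported in the interior of $D$. Put $\psi_i^k = \psi_i^{k-1} \circ h_i$, and leave the other charts unchanged. Then $\psi_i^k = g_i \circ \psi_j^{k-1}$ on a smaller closed ball around $y$, for all $i$ with $y \in V_i$. Add this ball to $Z_{k-1}$ to obtain $Z_k$.

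At step $k$, each chart and its inverse move by at most $2^{-k}$. Moreover, for $w \in \R^n$, all the points $(\psi_i^k)^{-1}(w)$ lie in the compact subset of $V_i$ on which $|\psi_i^0-w| \le 1$. Hence the charts and their inverses converge uniformly to mutually inverse homeomorphisms $\psi_i : V_i \to \R^n$ and $\psi_i^{-1}$. Let $\Omega$ be the union of the interiors of the $Z_k$. It meets every $O_k$, and it has the required property because $\psi_i = \psi_i^k$ on $Z_k \cap V_i$.
\end{proof}

\begin{lem}\label{AllManifolds}
For $M$ as in Lemma \ref{Atlas}, there are an open set $U \subset M$ and a local homeomorphism $\sigma : U \to M$ such that $G_\sigma$ is principal and compressing.
\end{lem}

\begin{proof}
Only countably many elements of $\mathcal{E}$ occur as transition maps over $\Omega$. Let $\Lambda \subset \R$ be the countable $\Q$-vector space spanned by the amounts by which they translate $t$.

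By a \textit{box} we mean a set $\psi_i^{-1}(I \times Q) \subset \Omega$, together with its chart $\psi_i$, where $I$ is a nondegenerate compact interval and $Q \subset \R^{n-1}$ is a closed cube of side at most $1$. A \textit{branch} on this box is a map $\psi_j^{-1} \circ T \circ \psi_i$ on its interior, where
\begin{equation*}
T(t,z) = (t+\alpha, \kappa z+w), \qquad \alpha \in \R,\ \kappa \ge 2,\ w \in \R^{n-1}.
\end{equation*}

Let $(K_k)$ be an exhaustion of $M$ by compact sets, each in the interior of the next. Let $(O_k)$ list a basis of nonempty open sets, each infinitely often. At step $k$ we do nothing if $O_k$ is contained in the union of the boxes chosen so far. Otherwise, we choose finitely many pairwise disjoint boxes in $O_k$, disjoint from the earlier ones, with branches whose images cover $K_k$.

To see that this is possible, take an auxiliary box $\psi_i^{-1}(I \times Q) \subset O_k$ missing the earlier boxes. Cover $K_k$ by the interiors of finitely many sets $\psi_{j_l}^{-1}((I+\alpha_l) \times Q_l')$, where the $Q_l'$ are unit cubes. Then choose disjoint subcubes $Q_l \subset Q$ of side at most $1/2$, and expand $Q_l$ onto $Q_l'$. Small changes of the $\alpha_l$ preserve the cover. We can therefore make the numbers $\alpha$ of all chosen branches linearly independent over $\Q$ modulo $\Lambda$.

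Let $U$ be the union of the interiors of the chosen boxes, and let $\sigma$ be given by their branches. For $x \in U$, let $t(x)$ be the first coordinate of $x$ in the chart of its box. If $x$ and $\sigma(x)$ both lie in $U \subset \Omega$, then $t(\sigma(x))-t(x) \in \alpha+\Lambda$, where $\alpha$ belongs to the branch at $x$. Along a periodic orbit, a nonempty sum of such numbers $\alpha$ would lie in $\Lambda$. This is impossible, so $G_\sigma$ is principal.

Now let $K \subset M$ be compact and $O \subset M$ nonempty and open; we may assume $O$ is connected. We claim that $\sigma^m(x)$ is defined and lies outside $U$ for some $x \in O$ and $m \ge 0$. If not, each $\sigma^m(O)$ is a connected subset of $U$ and so lies in a single box. On $\sigma^m(O)$, the transition between any two charts containing it is then a single element of $\mathcal{E}$. A segment in $O$ parallel to the second coordinate axis is thus mapped to segments parallel to that axis, in the charts of the successive boxes. Their lengths at least double at each step, but they are bounded by $1$. This proves the claim.

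Choose an open neighbourhood $O' \subset O$ of $x$ on which $\sigma^m$ is defined and injective. Then choose $k$ with $\sigma^m(x) \in O_k \subset \sigma^m(O')$ and $K \subset K_k$. The finitely many boxes chosen before step $k$ are compact and disjoint, and none has $\sigma^m(x)$ in its interior. So they do not cover $O_k$, and step $k$ placed boxes in $O_k$. The inverses of their branches, followed by $(\sigma^m|_{O'})^{-1}$, give bisections whose sources cover $K$ and whose ranges are disjoint subsets of $O$.
\end{proof}

Next we set up the model for $\mathcal{O}_2$. Let $\SLt$ be the universal cover of $\mathrm{SL}_2(\R)$, and write $\bar g \in \mathrm{SL}_2(\R)$ for the image of $g \in \SLt$. Let $\Gamma \subset \SLt$ be the full preimage of the $(2,3,7)$ triangle group, a cocompact lattice in $\mathrm{PSL}_2(\R)$. The quotient $P = \Gamma \backslash \SLt$ is the Brieskorn manifold with exponents $(2,3,7)$, which is an integral homology sphere (\cite{Mi}). Since $\SLt$ is contractible, $P$ is a classifying space for $\Gamma$.

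The linear action on $\R^2 \setminus \{0\}$ lifts to a transitive action of $\SLt$ on the universal cover. In logarithmic polar coordinates $(\theta,\rho) \in \R^2$, it is given by
\begin{equation}\label{Action}
g(\theta,\rho) = (g\theta,\ \rho+\log|\bar g v_\theta|), \qquad v_\theta = (\cos\theta,\sin\theta),
\end{equation}
where $\theta \mapsto g\theta$ is the lifted action on directions. It commutes with translations by $\pi\Z \times \R$.

Choose $a,b \in \R$ linearly independent over $\Q$ modulo the $\Q$-span of the countably many numbers $\log|\kappa|$, where $\kappa$ is a real eigenvalue of some $\bar\gamma$ with $\gamma \in \Gamma$. Then $\SLt$ acts on the flat torus
\begin{equation*}
X = \R^2/\bigl(\Z(\pi,a)+\Z(0,b)\bigr),
\end{equation*}
and the first coordinate gives an equivariant circle bundle $q : X \to \R/\pi\Z = \R\mathrm{P}^1$. The group $\Gamma$ contains the central element $\zeta$ with $\zeta(\theta,\rho) = (\theta+\pi,\rho)$. On $X$ this is the translation $\rho \mapsto \rho-a$, so its orbits are dense in the fibres of $q$.

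\begin{lem}\label{TorusAction}
The action of $\Gamma$ on $X$ is free and amenable. For every nonempty open $O \subset X$, there are a finite open cover $(W_i)$ of $X$ and elements $\gamma_i \in \Gamma$ such that the $\gamma_iW_i$ are pairwise disjoint subsets of $O$.
\end{lem}

\begin{proof}
Suppose $\gamma$ fixes the class of $(\theta,\rho)$. Then $\gamma\theta = \theta+k\pi$ and $\log|\bar\gamma v_\theta| = ka+lb$ for some $k,l \in \Z$. The first equation says that $v_\theta$ is an eigenvector of $\bar\gamma$. By the choice of $a$ and $b$, we get $k=l=0$, and the eigenvalue is $\pm1$. A cocompact lattice has no parabolic elements, so $\bar\gamma = \pm1$ and $\gamma$ is a power of $\zeta$. As $k=0$, it is trivial.

The space $\R\mathrm{P}^1$ is the quotient of $\SLt$ by a closed cocompact solvable subgroup. So the discrete subgroup $\Gamma$ acts amenably on it (\cite[Section 5.4]{BO}), and hence also on $X$.

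Now fix $O$ and a point $x \in X$. Pairs of fixed points of hyperbolic elements of a lattice are dense in $\R\mathrm{P}^1 \times \R\mathrm{P}^1$. So there is a hyperbolic $\gamma \in \Gamma$ which does not fix $q(x)$ and whose attracting fixed point $\xi$ lies in $q(O)$. Choose $o \in O$ with $q(o)=\xi$, and $\varepsilon>0$ such that $O$ contains the $2\varepsilon$-ball around $o$.

Let $\kappa$ be the expanding eigenvalue of $\bar\gamma$. On a small closed arc around $q(x)$, the maps $\gamma^m$ converge uniformly to $\xi$, and the functions $\log|\bar\gamma^m v_\theta|-m\log|\kappa|$ converge uniformly to a continuous function. By \eqref{Action}, a sufficiently small compact neighbourhood $W$ of $x$ thus satisfies $\operatorname{diam}(\gamma^mW)<\varepsilon$ for all large $m$. We may assume $\xi \notin q(W)$. For large $m$, some power of the isometry $\zeta$ moves $\gamma^mx$ to within $\varepsilon$ of $o$. We obtain $g_m \in \Gamma$ with $g_mW \subset O$ such that the compact sets $q(g_mW)$ converge to $\xi$ without containing it.

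Cover $X$ by the interiors of finitely many such sets $W$. For each of them and all large $m$, the set $q(g_mW)$ avoids all of the finitely many points $\xi$ involved. We can therefore choose the indices $m$ one after another so that these sets are pairwise disjoint.
\end{proof}

\begin{lem}\label{Cocycle}
There is a cocycle $\omega \in \mathrm{Z}^2(\Gamma;\mathcal{C}(X,\T))$ with $\mathrm{K}_*(\mathcal{C}(X) \rtimes_\omega \Gamma)=0$.
\end{lem}

\begin{proof}
We first show that $\mathrm{H}^3(\Gamma;\mathcal{C}(X,\R))=0$. By Poincar\'e duality for the closed orientable aspherical $3$-manifold $P$, this group is isomorphic to the coinvariants of $\mathcal{C}(X,\R)$ (\cite[VIII.10]{Br}). Apply Lemma \ref{TorusAction} to two disjoint open sets and take partitions of unity. This gives finitely many $\gamma_i \in \Gamma$ and continuous functions $0 \le \chi_i \le 1$ such that $\sum_i \chi_i = 2$ and the $\gamma_i \cdot \chi_i$ have disjoint supports. The operator
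\begin{equation*}
Tf = \frac12 \sum_i \gamma_i \cdot (\chi_if)
\end{equation*}
on $\mathcal{C}(X,\R)$ has norm at most $1/2$, so $1-T$ is surjective. But $f-Tf = \frac12\sum_i(\chi_if-\gamma_i \cdot (\chi_if))$ vanishes in the coinvariants. Hence these are zero.

Let $d$ be a normalised cocycle representing a generator of $\mathrm{H}^3(\Gamma;\Z) \cong \Z$. By the above, $d$ is the coboundary of a normalised cochain $u : \Gamma^2 \to \mathcal{C}(X,\R)$, that is,
\begin{equation}\label{Primitive}
d(g,h,k) = u(h,k)(g^{-1}x)-u(gh,k)(x)+u(g,hk)(x)-u(g,h)(x)
\end{equation}
for all $x \in X$. As $d$ is integer valued, $\omega = \exp(2\pi i u)$ is a cocycle.

Let $H \subset \SLt$ be the stabiliser of the class of $(0,0)$, so that $X = \SLt/H$. By \eqref{Action}, $H$ has the upper unipotent subgroup $\R$ as a closed normal subgroup, with quotient $\Z^2$. Pull $\omega$ back to $\SLt$ and put $F = \mathcal{C}_0(\SLt) \rtimes_\omega \Gamma$. The pulled back cocycle is invariant under right translation by $H$, so $H$ acts on $F$. The crossed product $F \rtimes H$ is the full twisted C$^*$-algebra of the groupoid $(\Gamma \times H) \ltimes \SLt$. Since $H$ acts freely and properly with quotient $X$, this twisted groupoid is equivalent to $(\Gamma \ltimes X,\omega)$. Equivalent twisted groupoids have Morita equivalent full C$^*$-algebras (\cite{MW}), so by (a),
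\begin{equation*}
\mathrm{K}_*(\mathcal{C}(X) \rtimes_\omega \Gamma) \cong \mathrm{K}_*(F \rtimes H).
\end{equation*}
Now $F \rtimes H$ is an iterated crossed product by $\R$, $\Z$ and $\Z$. By Connes' Thom isomorphism and the Pimsner--Voiculescu sequence (\cite[Section 10.2]{Bl}), it suffices to show that $\mathrm{K}_*(F)=0$.

Choose a finite good cover $(P_i)$ of $P$ with local sections $s_i : P_i \to \SLt$. On $P_i \cap P_j$, we have $s_i = \gamma_{ij}s_j$ for a constant $\gamma_{ij} \in \Gamma$. Put
\begin{equation*}
\mu_{ijk}(y) = u(\gamma_{ij},\gamma_{jk})(s_i(y)H), \qquad y \in P_i \cap P_j \cap P_k.
\end{equation*}
The sections $s_i$ give an equivalence between $(\Gamma \ltimes \SLt,\omega)$ and the groupoid of the cover, twisted by the \v{C}ech cocycle $\exp(2\pi i\mu)$. By \cite{RT}, the algebra of the latter, and hence $F$, has continuous trace and spectrum $P$. Its Dixmier--Douady class is represented, up to sign, by the \v{C}ech coboundary of $\mu$. By \eqref{Primitive}, this coboundary is
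\begin{equation*}
\mu_{jkl}-\mu_{ikl}+\mu_{ijl}-\mu_{ijk} = d(\gamma_{ij},\gamma_{jk},\gamma_{kl}).
\end{equation*}
It represents the pullback of $[d]$ along the classifying map $P \to B\Gamma$ of the covering $\SLt \to P$. This map is a homotopy equivalence, so the class generates $\mathrm{H}^3(P;\Z)$, and (c) applies.
\end{proof}

Our last construction prescribes the K-theory.

\begin{lem}\label{Stable}
Let $A$ be a separable C$^*$-algebra and $n \ge 8$. There are a principal, amenable and compressing \'etale groupoid $G$ with unit space $\R^n$ and a twist $\Sigma$ such that $\mathrm{K}_*(\mathrm{C}^*_r(G,\Sigma)) \cong \mathrm{K}_*(A)$.
\end{lem}

\begin{proof}
Put $k=n-3$ and $Y = S^3 \times \T^k$, writing the torus additively. Let $\varphi$ be a minimal homeomorphism of $S^3$ (\cite{FH}), and define
\begin{equation*}
\sigma_0 : Y \to Y, \qquad \sigma_0(v,z) = (\varphi(v),2z).
\end{equation*}
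Let $Y' \subset Y$ be the hypersurface $\{z_k=0\}$. It has dimension at least $7$.

There is a separable commutative C$^*$-algebra with the K-theory of $A$ whose spectrum has dimension at most three (\cite[Corollary 23.10.3]{Bl}). The one-point compactification $C_0$ of this spectrum embeds in $\R^7$ by the Menger--N\"obeling theorem. A point of $C_0$ at maximal distance from the origin has a supporting hyperplane which meets $C_0$ only there. Using a product chart, we can therefore place $C_0$ inside a ball in $Y'$ so that it meets $S^3 \times \{0\}$ in exactly one point $c$. Put
\begin{equation*}
C = (S^3 \times \{0\}) \cup C_0, \qquad U = Y \setminus C, \qquad \sigma = \sigma_0|_U.
\end{equation*}
As $\varphi$ has no periodic points, $G_\sigma$ is principal.

To see that $G_\sigma$ is compressing, consider a nonempty open set $O_1 \times O_2 \subset Y$. Choose $r$ such that $O_1,\varphi(O_1),\ldots,\varphi^r(O_1)$ cover $S^3$. Cover $\T^k$ by finitely many small open cubes $Q_l$, and choose pairwise disjoint nonempty open sets $O_{jl} \subset O_2$ for $0 \le j \le r$. On each $Q_l$, the doubling map has an inverse branch whose image misses $\{z_k=0\}$. All further preimages of this image miss $\{z_k=0\}$ as well. For a sufficiently large $m$, we can continue this branch to an inverse branch $\beta_{jl} : Q_l \to O_{jl}$ of $z \mapsto 2^{m+j}z$, for all $j$ and $l$. The maps
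\begin{equation*}
\varphi^{-(m+j)} \times \beta_{jl} : \varphi^{m+j}(O_1) \times Q_l \longrightarrow O_1 \times O_{jl}
\end{equation*}
are inverse branches of $\sigma^{m+j}$. Their domains cover $Y$ and their images are disjoint, as required.\newline

Let $\mathcal{A}_0$ be a locally trivial $\mathcal{K}$-bundle over $S^3$ whose Dixmier--Douady class is a generator, and let $\mathcal{A}$ be its pullback to $Y$. Having no fixed point, $\varphi$ has degree one, so $\varphi^*\mathcal{A}_0 \cong \mathcal{A}_0$. This gives a continuous family of isomorphisms $\vartheta_y : \mathcal{A}_{\sigma_0(y)} \to \mathcal{A}_y$, with iterates $\vartheta_y^p : \mathcal{A}_{\sigma_0^p(y)} \to \mathcal{A}_y$. The formula
\begin{equation*}
\alpha_{(x,p-q,y)} = \vartheta_x^p \circ (\vartheta_y^q)^{-1}
\end{equation*}
defines a continuous action of $G_\sigma$ on $\mathcal{A}$. Let $B$ be the algebra of sections of $\mathcal{A}$, let $J \subset B$ be the ideal of sections vanishing on $C$, and let $R = B \rtimes_r G_\sigma$. By (c) and the K\"unneth theorem, $\mathrm{K}_*(B)=0$.

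Let $E \subset R$ be the closure of the sections with compact support in the open set $\{(x,1,\sigma(x)) \mid x \in U\}$. The range map is injective on this set, so $E^*E \subset B$, and $E$ is a correspondence over $B$. Sections supported in small bisections show that $B$ and $E$ generate $R$ and that $J \subset \overline{\operatorname{span}}\,EE^*$. Thus $J$ acts on $E$ by compact operators, and the representation of $E$ in $R$ is covariant on $J$.

The left action of $B$ on $E$ is faithful, as $U$ is dense. Since $JE$ is dense in $E$, an approximate unit $(e_\lambda)$ of $J$ is one for the compact operators on $E$. If $b \in B$ acts compactly, it follows that $e_\lambda b \to b$, so $b \in J$. Hence $J$ is Katsura's ideal of $E$. The cocycle $(x,m,y) \mapsto m$ induces a gauge action on $R$, so by the gauge-invariant uniqueness theorem (\cite[Theorem 6.4]{Ka}), $R$ is the Cuntz--Pimsner algebra of $E$. By \cite[Theorem 8.6]{Ka}, there is a cyclic exact sequence
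\begin{equation*}
\ldots \longrightarrow \mathrm{K}_i(J) \longrightarrow \mathrm{K}_i(B) \longrightarrow \mathrm{K}_i(R) \longrightarrow \mathrm{K}_{i+1}(J) \longrightarrow \ldots\,.
\end{equation*}
As $\mathrm{K}_*(B)=0$, we obtain $\mathrm{K}_i(R) \cong \mathrm{K}_{i+1}(J) \cong \mathrm{K}_i(B/J)$.

Restriction to $S^3 \times \{0\}$ maps $B/J$ onto an algebra with vanishing K-theory. The kernel is $\mathcal{C}_0(C_0 \setminus \{c\}) \otimes \mathcal{K}$, because $C_0$ lies in a ball. So $\mathrm{K}_*(R)$ is the reduced K-theory of $C_0$, which is $\mathrm{K}_*(A)$.\newline

Finally, let $V \subset Y$ be an open set homeomorphic to $\R^n$, and put $G = G_\sigma|_V$. This groupoid is again principal, amenable and compressing. Choose a continuous field $e$ of rank one projections in $\mathcal{A}|_V$. The one-dimensional spaces
\begin{equation*}
L_\gamma = e(r(\gamma))\,\mathcal{A}_{r(\gamma)}\,\alpha_\gamma(e(s(\gamma))), \qquad \gamma \in G,
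\end{equation*}
form a Fell line bundle and so define a twist $\Sigma$ over $G$. The hereditary subalgebra of $R$ generated by $\mathcal{C}_0(V)e$ is the closure of $\mathcal{C}_c(G,L)$. The faithful expectation $R \to B$ restricts to the canonical one on it, so this subalgebra is $\mathrm{C}^*_r(G,\Sigma)$. It is full, because every orbit meets $V$ and the fibres of $\mathcal{A}$ are simple. Hence it has the K-theory of $R$.
\end{proof}

We can now assemble the proof of the theorem. Suppose that a connected manifold $M$ is the spectrum of a C$^*$-diagonal in a Kirchberg algebra $A$, and let $G$ be the associated minimal principal groupoid. The boundary of $M$ is a closed invariant proper subset, so it is empty. If $M$ were a point, $A$ would be one-dimensional. If $M$ had dimension one, the measure from Lemma \ref{DimOne} would give a nonzero, densely defined, lower semicontinuous trace $\int \Psi(\,\cdot\,)\,d\mu$ on $A$, and Kirchberg algebras have no such trace. Conversely, Lemmas \ref{AllManifolds} and \ref{Criterion} realise every smooth manifold without boundary of dimension at least two. This proves (i), and with it the necessity of $n \ge 2$ in (ii) and (iii).

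By Lemmas \ref{TorusAction}, \ref{Cocycle} and \ref{Criterion}, $\mathcal{C}(\T^2)$ is a C$^*$-diagonal in the unital UCT Kirchberg algebra $\mathcal{C}(\T^2) \rtimes_\omega \Gamma$, whose K-theory vanishes. By (b),
\begin{equation*}
\mathcal{C}(\T^2) \rtimes_\omega \Gamma \cong \mathcal{O}_2.
\end{equation*}
A closed connected smooth manifold $N$ of positive dimension is the spectrum of a C$^*$-diagonal in a simple, separable, unital and nuclear algebra $B$: use an irrational rotation algebra for the circle, and (i) otherwise. Products of principal groupoids are principal, so $\mathcal{C}(\T^2 \times N)$ is a C$^*$-diagonal in $\mathcal{O}_2 \otimes B \cong \mathcal{O}_2$. This proves (ii).

The first statement in (iii) follows from Lemmas \ref{Stable} and \ref{Criterion} together with (b), since an algebra with a C$^*$-diagonal of non-compact spectrum is non-unital. For the second, restrict the twisted groupoid on $\T^n$ from (ii) to an open ball. This gives a C$^*$-diagonal with spectrum $\R^n$ in a non-unital hereditary subalgebra of $\mathcal{O}_2$, which is isomorphic to $\mathcal{O}_2 \otimes \mathcal{K}$ by (b). \hfill \qedsymbol \newline

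Two comments on the scope of the theorem lead to the questions it leaves open.

\begin{rmk}\
\begin{enumerate}
\item[(i)] In part (i), the algebra satisfies the UCT and the groupoid is untwisted, but the algebra depends on the manifold. We do not determine all pairs of a manifold and a Kirchberg algebra which occur together.
\item[(ii)] Our model for $\mathcal{O}_2$ comes from a free, minimal, real analytic action of a finitely presented group. No such action exists on $S^2$, where every orientation preserving homeomorphism has a fixed point, although part (i) applies to $S^2$.
\end{enumerate}
\end{rmk}

\begin{que}\
\begin{enumerate}
\item[(i)] Is $S^2$ the spectrum of a C$^*$-diagonal in $\mathcal{O}_2$?
\item[(ii)] Does every unital UCT Kirchberg algebra have a C$^*$-diagonal whose spectrum is a closed manifold?
\item[(iii)] Can the bound $n \ge 8$ in part (iii) be lowered to $n \ge 2$?
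\end{enumerate}
\end{que}

\end{document}
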